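# The spin ground states of Coulomb clusters in a broad 2D parabolic well: a proof of Hund's rule for four particles and of its stability under deformation

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine rigorously the order of the lowest spin levels of Coulomb clusters with 2, 3 and 4 particles in a sufficiently broad two-dimensional parabolic well. Three particles have parallel spins. Four particles form a triplet, the singlet comes next, and the state with parallel spins lies above both. In terms of the quantum parameter $\lambda$, the singlet–triplet gap is $\exp[-(D+o(1))/\sqrt\lambda]$, where $D$ is a tunnelling action and $0.43<D<0.84$. Measured from the Bose level, the singlet and triplet energies have the limiting ratio $3/2$. Although the gap is exponentially small, the order of levels survives every spin-independent deformation of the well and of the interaction below a threshold that does not depend on $\lambda$. The main step is an inequality for the Coulomb energy of four points in a plane, which identifies the dominant exchange process among all paths.

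## I. Introduction

Semiconductor quantum dots confine a few electrons in a nearly parabolic planar well. The four-electron dot is observed to be a triplet when it is circular [1] and a singlet when it is sufficiently elliptic [2]. In a narrow well this follows from shell filling and Hund's rule. In a broad well the electrons form a Wigner molecule, and the shell argument no longer applies. Abdullaev, Kidisyuk and Musakhanov [3] treated this regime by variational Monte Carlo. They concluded that for $N=2,3,4$ the state with parallel spins lies below the other spin states and below the Bose state. The comparison with bosons, and the case $N=2$, cannot hold for the exact levels, because the lowest spatial state is nodeless [4,5].

For $N=3,4$ the best information has been numerical. Path-integral Monte Carlo [6], exact diagonalization [7] and diffusion Monte Carlo [8] find a transition to parallel spins for $N=3$ and a triplet for $N=4$. In terms of the coupling $g=\lambda^{-3/4}/2$, Ref. [7] places the transition at $g=4.343$ and follows the triplet up to $g=10$. The work closest to ours is that of Häusler [9], who used a model of rotating "pocket states" with estimated exchange amplitudes (see also [10]). For the circular well he predicted these two ground states at strong coupling, an exponentially small singlet–triplet gap, and the spin content of the lowest rotational level for $N\le6$. To our knowledge these predictions have not been proved. For $N=4$ the triplet and the singlet agree to all orders in $\lambda$, and two tunnelling processes split them with opposite signs.

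Here we settle the problem of [3] for all sufficiently broad wells. We prove which process dominates, bound the exponent of the gap, and show that the ground-state spins persist under deformations of fixed size and arbitrary shape. We also obtain restrictions for $N=5,6,7$. The link between exchange paths and magnetism goes back to Thouless [11]. The reduction to a finite matrix in Sec. II adapts the methods of Agmon [12], Simon [13], and Helffer and Sjöstrand [14]. We give it in full because the minima here are circles and the perturbation may greatly exceed the level spacing. The main new ingredients are inequality (14) and the comparison of actions in Sec. III.

## II. Model of the system and the method

In the units of [3], with $h=\sqrt\lambda$ and $R=(\vec r_1,\dots,\vec r_N)$, we consider

$$H=-h^2\Delta+U+Y,\qquad U=\sum_i r_i^2+\sum_{i<j}|\vec r_i-\vec r_j|^{-1},\qquad |Y|\le\varepsilon U. \tag{1}$$

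A broad well corresponds to small $\lambda$. The deformation $Y(R)$ is any real measurable function symmetric in the particles, and $Y=0$ is the model of [3]. Examples are the ellipticity $\varepsilon\sum_i(y_i^2-x_i^2)$, a weak bounded impurity potential, and screening by a distant gate.

Let $X$ be the connected set of configurations without collisions. Collisions have codimension two, so $C_c^\infty(X)$ is a form core for $H$. The spectrum on $L^2(\mathbb R^{2N})$ is discrete, $\mu_1<\mu_2\le\dots$, and the normalized lowest eigenfunction $\Phi$ is positive on $X$ [5]. Thus $\Phi$ is symmetric and $\mu_1$ is the Bose energy $E_B$.

The spatial functions of fermions with total spin $S$ belong to the representation $[2^{N/2-S},1^{2S}]$ of the permutation group $S_N$. We denote the lowest energy of this symmetry by $E_S$.

All limits below are taken along an arbitrary sequence of Hamiltonians (1) with $h\to0$ and $\varepsilon\to0$, **with no relation between the two rates**. A statement that holds eventually along every such sequence holds for all $\lambda<\lambda_0$ and $\varepsilon<\varepsilon_0$, for some positive $\lambda_0,\varepsilon_0$. Otherwise its counterexamples would form such a sequence. The letters $c,C$ denote positive constants.

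Put $U_0=\min U$ and $V=U-U_0$. In this section we assume that the classical minimum is unique up to rotations and permutations; this is verified in Sec. III for each cluster considered. The set $M=\{V=0\}$ then consists of disjoint circles $M_1,\dots,M_n$, permuted transitively by $S_N$.

The action of a path in $X$ is $\int\sqrt V\,|dR|$. Let $d_j(R)$ be the infimum of the actions from $M_j$ to $R$, let $d_{jk}$ be the infimum from $M_j$ to $M_k$, and let $d=\min_jd_j$. Motion along a circle costs nothing, so these distances obey the triangle inequality. Moreover $|\nabla d_j|^2\le V$, and the sets $\{d<\eta\}$ shrink to $M$ as $\eta\to0$.

**Localization.** Let $\varphi$ be bounded and locally Lipschitz on $X$, with $|\nabla\varphi|^2\le\theta^2V$ for some $\theta<1$. For $u$ in the domain of $H$ and $v=e^{\varphi/h}u$, integration by parts gives

$$\mathrm{Re}\,\langle v,e^{\varphi/h}(H-z)u\rangle=h^2\|\nabla v\|^2+\int\bigl(U+Y-\mathrm{Re}\,z-|\nabla\varphi|^2\bigr)|v|^2 .$$

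If $z\to U_0$, the bracket is at least $(1-\theta^2-\varepsilon)V-o(1)$. Outside a fixed neighbourhood $\Omega$ of $M$ we have $V\ge c$. Therefore

$$h\|\nabla v\|+\|v\|\le C\bigl(\|e^{\varphi/h}(H-z)u\|+\|v\|_{L^2(\Omega)}\bigr). \tag{2}$$

Test functions supported near $M$ show that $E_B\to U_0$. Take $\varphi=\frac12\min\{1,(d-\eta)_+\}$ and $\Omega=\{d<\eta\}$ in (2), with $\eta$ small. It follows that a normalized eigenfunction whose energy tends to $U_0$ has norm $O(e^{-c/h})$ outside any fixed neighbourhood of $M$. By symmetry, $\Phi^2$ has mass $1/n+o(1)$ near each circle.

**The Bose wave function.** Uniformly on compact subsets of $X$,

$$e^{-(d+o(1))/h}\le\Phi\le e^{o(1)/h}. \tag{3}$$

To prove this, rescale a ball of radius $h$ to unit size. The equation for $\Phi$ then has bounded coefficients. Harnack's inequality and the interior gradient estimate give $\Phi\le Ch^{-N}$ and $h|\nabla\Phi|\le C\Phi$ on compact sets. The first bound is the upper estimate in (3). The second says that the functions $s_h=-h\ln\Phi$ are locally equi-Lipschitz.

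Since $\Phi^2$ has mass near every circle, each subsequence of $s_h$ has a further subsequence converging locally uniformly to some $s\ge0$ that vanishes at a point of each circle. Now test the equation

$$|\nabla s_h|^2=U+Y-E_B+h\Delta s_h$$

against nonnegative functions in $C_c^\infty(X)$. Weak lower semicontinuity gives $|\nabla s|^2\le V$ almost everywhere. Mollifying and integrating along paths gives $s\le d$, which proves (3).

We shall combine (3) with the ground-state identity

$$\langle F\Phi,(H-E_B)F\Phi\rangle=h^2\int|\nabla F|^2\Phi^2 . \tag{4}$$

Let $\Omega$ be a connected smooth domain with compact closure in $X$, on which $d\le b$. Let $\psi$ be a normalized eigenfunction of energy $E$. Then (3), (4) and the Poincaré inequality for $\psi/\Phi$ on $\Omega$ give

$$E-E_B\ge e^{-(2b+o(1))/h}\min_{a\in\mathbb C}\|\psi-a\Phi\|^2_{L^2(\Omega)} . \tag{5}$$

**The lowest $n$ levels.** For small $\eta$ choose smooth rotation-invariant functions $0\le\chi_j\le1$, equal to $1$ on $\{d_j\le2\eta\}$, supported in $\{d_j<3\eta\}$, and permuted by $S_N$ as the circles are. The functions $u_j=\chi_j\Phi/\|\chi_j\Phi\|$ have disjoint supports. By (4) and localization, their energies are $E_B+O(e^{-c/h})$. This proves the first of the estimates

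$$\mu_n-E_B=O(e^{-c/h}),\qquad \mu_{n+1}-E_B\ge e^{-o(1)/h}. \tag{6}$$

For the second, suppose that $\mu_{n+1}-E_B\le e^{-\alpha/h}$ along a subsequence, with $\alpha>0$. Apply (5) in tubes around the circles that are so thin that $2b<\alpha$. Each of the first $n+1$ orthonormal eigenfunctions is then within $o(1)$ of the span of the $n$ restrictions of $\Phi$ to the tubes. This is impossible.

Let $\Pi$ project onto the lowest $n$ levels, and put

$$G_{jk}=\langle u_j,\Pi u_k\rangle,\qquad K_{jk}=\langle u_j,(H-E_B)\Pi u_k\rangle .$$

By (6), $\|(1-\Pi)u_j\|\to0$, so $G$ tends to the unit matrix. The vectors $\Pi u_j$ are therefore a basis of the range of $\Pi$, and $\mu_1-E_B,\dots,\mu_n-E_B$ are the eigenvalues of $G^{-1}K$.

The group $S_N$ permutes this basis. The stabilizer of $M_1$ is the cyclic group $\mathcal C$ of those permutations that are produced by rotating the classical cluster. By Frobenius reciprocity, an irreducible representation with character $\tau$ occurs in the range of $\Pi$ with multiplicity

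$$\frac1{|\mathcal C|}\sum_{\pi\in\mathcal C}\tau(\pi). \tag{7}$$

If $Y$ is rotation invariant, so is each $\Pi u_j$, and all these states have angular momentum $L=0$.

**The tunnelling amplitudes.** For every $\delta>0$ one can choose $\eta$ so that

$$|K_{jk}|\le Ce^{-(d_{jk}-\delta)/h},\qquad j\ne k. \tag{8}$$

Put $\Gamma=\frac12\min\{h,\mu_{n+1}-E_B\}$, so that $\Gamma^{-1}=e^{o(1)/h}$. By (6), the contour $|z-E_B|=\Gamma$ encloses exactly the lowest $n$ levels, and $\|(H-z)^{-1}\|\le2/\Gamma$ on it. For such $z$ and fixed $j$, put $u=(H-z)^{-1}u_j$ and

$$\varphi=\theta\min\Bigl\{A,\ \min_l\,(\theta d_{jl}+d_l)\Bigr\},\qquad v=e^{\varphi/h}u,$$

where $0<\theta<1$ and $A$ is a large constant. If $6\eta<(1-\theta)\min_{l\ne m}d_{lm}$, the triangle inequality shows that $\varphi=\theta^2d_{jl}+\theta d_l$ on $\{d_l\le3\eta\}$.

We have $(H-z)\chi_lu=\chi_lu_j+[H,\chi_l]u$. On the support of the commutator, $\varphi$ exceeds its values on $\{d_l<\eta\}$ by at least $\theta\eta$. Hence

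$$\|v\|_{L^2(\{d_l<\eta\})}\le\frac C\Gamma\Bigl[\delta_{jl}\,e^{\theta\eta/h}+e^{-\theta\eta/h}\bigl(h\|\nabla v\|+\|v\|\bigr)\Bigr].$$

Insert this into (2) with $\Omega=\{d<\eta\}$. The last term is absorbed by the left side, and we get $\|v\|\le Ce^{3\eta/h}$. Consequently

$$|\langle u_k,(H-z)^{-1}u_j\rangle|\le Ce^{-(\theta^2d_{jk}-3\eta)/h}.$$

Multiply by $z-E_B$ and integrate over the contour. Taking $\theta$ close to $1$ and then $\eta$ small gives (8).

## III. The results

**Two and three particles.** For $N=2$ the function $\Phi$ is the spatial part of a singlet, so $E_B=E_0<E_1$ for every $\lambda$. This is the well-known result recorded in [4].

For $N=3$,

$$U=\tfrac13|\vec r_1+\vec r_2+\vec r_3|^2+\sum_{i<j}\bigl(\tfrac13r_{ij}^2+r_{ij}^{-1}\bigr),\qquad r_{ij}=|\vec r_i-\vec r_j| .$$

The minimum is the centred equilateral triangle with side $(3/2)^{1/3}$. Its two orientations give $n=2$, and the lowest two states are the symmetric one and the antisymmetric one. By (6),

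$$E_B<E_{3/2}<E_{1/2}. \tag{9}$$

**The potential energy of four particles.** We use the orthogonal coordinates $\xi_0=\frac12\sum_i\vec r_i$ and

$$\xi_1=\tfrac12(\vec r_1+\vec r_2-\vec r_3-\vec r_4),\quad \xi_2=\tfrac12(\vec r_1-\vec r_2+\vec r_3-\vec r_4),\quad \xi_3=\tfrac12(\vec r_1-\vec r_2-\vec r_3+\vec r_4).$$

The six distances are $|\xi_i\pm\xi_j|$ with $1\le i<j\le3$. Let $W(\xi)$ be the sum of their inverses, where $\xi=(\xi_1,\xi_2,\xi_3)$. Put $\rho=|\xi|$ and $w=W(\xi/\rho)$. Then

$$U=|\xi_0|^2+\rho^2+w/\rho . \tag{10}$$

A square has $w=w_0=2+4\sqrt2$.

On the unit sphere put $q_k=|\xi_k|^2$, so that $q_1+q_2+q_3=1$. For $\{i,j,k\}=\{1,2,3\}$ let $\gamma_k$ be the oriented angle between $\xi_i$ and $\xi_j$, giving a zero vector any direction. We abbreviate

$$q=q_3,\quad p=1-q,\quad P=q_1q_2,\quad x=|\cos\gamma_3|,\quad e_2=P+pq,\quad e_3=Pq .$$

We compare $w$ with the function

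$$f=4|\xi_1||\xi_2|\,(\xi_1\times\xi_2)=4P\sin\gamma_3 . \tag{11}$$

It is $C^1$ and homogeneous of degree four. Polar coordinates for $\xi_1$ and $\xi_2$ give its squared Euclidean gradient as $16Pp(4-3x^2)$. Subtracting the radial part $16f^2$, we find for the gradient on the sphere

$$\tfrac18|\nabla f|^2=8P(p-4P)(1-x^2)+2Ppx^2=8P(p-4P)+P(32P-6p)x^2 . \tag{12}$$

Here

$$p-4P=pq+(q_1-q_2)^2\ge0. \tag{13}$$

We claim that everywhere on the sphere

$$\boxed{\,w-w_0\ge\tfrac18|\nabla f|^2\,}. \tag{14}$$

The proof has three steps.

*Step 1: the angles.* We have $|\xi_i\pm\xi_j|^2=1-q_k\pm2\sqrt{q_iq_j}\cos\gamma_k$. For $|t|<a$ the binomial series gives

$$(a+t)^{-1/2}+(a-t)^{-1/2}\ge2a^{-1/2}+\tfrac34t^2a^{-5/2}. \tag{15}$$

Therefore

$$w\ge\sum_k2(1-q_k)^{-1/2}+\sum_k3q_iq_j(1-q_k)^{-5/2}\cos^2\gamma_k . \tag{16}$$

We use two elementary bounds:

$$3(1-q_k)^{-5/2}\ge24q_k,\qquad 3p^{-5/2}\ge24q+8p^2-6p . \tag{17}$$

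The first holds because the maximum of $t(1-t)^{5/2}$ on $[0,1]$ is $\frac27(\frac57)^{5/2}<\frac18$. For $q\ge\frac14$ the second follows from the first. For $q\le\frac14$ the binomial series shows that the difference of its two sides is at least

$$1-\tfrac{13}2q+\tfrac{41}8q^2+\tfrac{315}{16}q^3 .$$

This polynomial decreases on $[0,\frac14]$ and equals $3/1024$ at $q=\frac14$.

Since the vectors are coplanar, $\gamma_3=\pm\gamma_1\pm\gamma_2$. Thus

$$\cos^2\gamma_1+\cos^2\gamma_2=1+\cos(\gamma_1+\gamma_2)\cos(\gamma_1-\gamma_2)\ge1-x .$$

Apply the first bound in (17) to the terms $k=1,2$ of (16), and the second to the term $k=3$, using $p^2\ge4P$. The last sum in (16) is then at least $24e_3(1-x+x^2)+P(32P-6p)x^2$. As $1-x+x^2\ge\frac34$,

$$w\ge\sum_k2(1-q_k)^{-1/2}+18e_3+P(32P-6p)x^2 . \tag{18}$$

*Step 2: the lengths.* We show that

$$\sum_k2(1-q_k)^{-1/2}\ge w_0+2-8e_2+6e_3 . \tag{19}$$

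Since $\sum q_k^2=1-2e_2$ and $\sum q_k^3=1-3e_2+3e_3$, this is equivalent to

$$\sum_kF(q_k)\ge F(0)+2F(\tfrac12)=1+4\sqrt2,\qquad F(t)=2(1-t)^{-1/2}-t^2-2t^3 .$$

The function $F''=\frac32(1-t)^{-5/2}-2-12t$ is convex. It is negative at $0$ and $\frac25$, and positive at $\frac12$. So $F$ is strictly concave on $[0,t_*]$ and convex on $[t_*,1)$, with $\frac25<t_*<\frac12$.

Consider a point of the simplex where $\sum F(q_k)$ is smallest. If one coordinate vanishes, write the others as $\frac12\pm t$. By (15), the sum is at least $1+4\sqrt2+(6\sqrt2-8)t^2$, and $6\sqrt2>8$.

If no coordinate vanishes, strict concavity allows at most one of them in $(0,t_*)$. Convexity allows us to replace the other two by their mean. We arrive at $(t,\frac{1-t}2,\frac{1-t}2)$ with $\frac{1-t}2\ge t_*$, so that $t<\frac15$. Then

$$F(t)\ge2+t-t^2-2t^3\ge F(0)+0.72\,t,\qquad 2F\bigl(\tfrac{1-t}2\bigr)\ge2F(\tfrac12)-F'(\tfrac12)\,t .$$

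Since $F'(\frac12)=2\sqrt2-\frac52<0.33$, inequality (19) follows.

*Step 3: completing a square.* Direct expansion gives

$$2-8e_2+24e_3=8P(p-4P)+2(1-2q-4P)^2 .$$

Together with (12), (18) and (19), this proves (14).

Inequality (14) also identifies the classical minimum, in agreement with Albouy's classification [15]. Suppose $w=w_0$. At most one of $\xi_1,\xi_2,\xi_3$ vanishes, so after renumbering $P>0$. Then (12) and (13) force $x=0$, $q=0$ and $q_1=q_2$, which describes a square. By (10), the minimum has $\xi_0=0$ and

$$\rho=\rho_0=(w_0/2)^{1/3},\qquad U_0=3\rho_0^2,\qquad \rho_0^2=2.447\ldots$$

**The two exchange processes.** There are $n=6$ circles, one for each cyclic order of the particles. Each circle has one *opposite* circle, its mirror image. The other four are *adjacent* to it: they differ from it by an exchange of two neighbouring particles, and its stabilizer permutes them cyclically. The circles thus form the vertices of an octahedron. Let $D$ be the distance $d_{jk}$ between adjacent circles and $D'$ the distance between opposite ones. We now prove that $D<D'$.

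For lower bounds put $r=\rho/\rho_0$. By (10) and (14),

$$\frac V{\rho_0^2}\ge\frac{(r-1)^2(r+2)}r+\frac{|\nabla f|^2}{4w_0r}.$$

Also $|dR|^2\ge\rho_0^2(dr^2+r^2d\sigma^2)$, where $d\sigma$ is the line element of the unit sphere. With $f$ evaluated at $\xi/\rho$, the Cauchy–Schwarz inequality gives

$$\rho_0^{-2}\sqrt V\,|dR|\ge\sqrt3\,(1-r)_+|dr|+\frac{\sqrt r}{2\sqrt{w_0}}\,|df| .$$

Consider any path between two circles. Let $1-t$ be the least value of $r$ on it, let $\Delta f$ be the difference of the end values of $f$, and put $\kappa=|\Delta f|/(2\sqrt{w_0})$. Since $|f|\le1$, we have $\kappa<0.37$. The action divided by $\rho_0^2$ is at least

$$\sqrt3\,t^2+\kappa\sqrt{1-t}\ \ge\ \kappa-\tfrac12\kappa t+\bigl(\sqrt3-\tfrac12\kappa\bigr)t^2\ \ge\ \kappa-\frac{\kappa^2}{24}.$$

Here we used $\sqrt{1-t}\ge1-\frac t2-\frac{t^2}2$ and $\sqrt3-\frac\kappa2>\frac32$.

The function $f$ equals $+1$ and $-1$ on the two opposite circles with $\xi_3=0$, and it vanishes on the other four. Thus $\kappa=w_0^{-1/2}=0.3613\ldots$ for $D'$, and half of this for $D$. We obtain

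$$D'>0.355\,\rho_0^2,\qquad D>0.179\,\rho_0^2 . \tag{20}$$

For an upper bound on $D$, write plane vectors as complex numbers. Put $\xi_0=0$ and $\xi=\rho_0Z/\sqrt{832}$, and let $Z$ follow the two straight segments joining

$$Z_0=(4+20i,\ 20-4i,\ 0),\quad Z_1=(6+18i,\ 21-2i,\ 2-4i),\quad Z_2=(7+12i,\ 21,\ 7-12i).$$

The point $Z_0$ is a classical minimum. The isometry $(\xi_1,\xi_2,\xi_3)\mapsto(\bar\xi_3,\bar\xi_2,\bar\xi_1)$ preserves $V$, fixes $Z_2$, and sends $Z_0$ to an adjacent circle. Hence $D$ is at most twice the action of this path. On the path,

$$\frac V{\rho_0^2}=\frac{|Z|^2}{832}+\frac{2W(Z)}{W(Z_0)}-3,\qquad W(Z_0)=\frac{w_0}{\sqrt{832}}>0.26545 . \tag{21}$$

The mean of $1/|\zeta|$ over a plane segment of length $l$ with ends $\zeta_0,\zeta_1$ is exactly

$$\frac1l\ln\frac{|\zeta_0|+|\zeta_1|+l}{|\zeta_0|+|\zeta_1|-l}. \tag{22}$$

The table lists the data for the six relative vectors, in the units of $Z$, and the values of (22) rounded upwards.

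| Vector | Squared length at $Z_0,Z_1,Z_2$ | $l^2$ on segments 1, 2 | Mean on segment 1 | Mean on segment 2 |
|---|---|---|---|---|
| $\xi_1+\xi_2$ | 832, 985, 928 | 9, 17 | 0.03324 | 0.03239 |
| $\xi_1-\xi_2$ | 832, 625, 340 | 17, 65 | 0.03722 | 0.04659 |
| $\xi_1+\xi_3$ | 416, 260, 196 | 52, 232 | 0.05550 | 0.07312 |
| $\xi_1-\xi_3$ | 416, 500, 576 | 4, 20 | 0.04682 | 0.04328 |
| $\xi_2+\xi_3$ | 416, 565, 928 | 13, 61 | 0.04539 | 0.03714 |
| $\xi_2-\xi_3$ | 416, 365, 340 | 37, 125 | 0.05104 | 0.05494 |
| Sum | | | 0.26921 | 0.28746 |

The two segments have squared lengths $33$ and $130$, and the means of $|Z|^2$ on them are $823$ and $2413/3$. By (21), the means of $V/\rho_0^2$ are less than $0.0176$ and $0.1326$. The mean of $\sqrt V$ does not exceed the square root of the mean of $V$, so

$$D\le2\rho_0^2\left(\sqrt{\frac{33\cdot0.0176}{832}}+\sqrt{\frac{130\cdot0.1326}{832}}\right)<0.341\,\rho_0^2 .$$

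Combining this with (20),

$$0.43<D<0.84,\qquad D'>0.86 . \tag{23}$$

**The spin levels of four particles.** The group $\mathcal C$ is generated by a 4-cycle. By (7), the lowest six states carry $[4]\oplus[2,1,1]\oplus[2,2]$. These are the Bose state, one triplet and one singlet. The representation $[1^4]$ is absent, so $E_2\ge\mu_7$.

By symmetry, $K$ has a common diagonal entry $k_0$, an entry $-J$ for adjacent circles, and an entry $-J'$ for opposite circles. Its eigenvalues are:

- $k_0-4J-J'$ on the constant vector (the Bose state);
- $k_0+J'$ on the three-dimensional space of vectors odd under the exchange of opposite circles (the triplet);
- $k_0+2J-J'$ on the two-dimensional space of even vectors with zero sum (the singlet).

The first eigenvalue vanishes, because the symmetric state is $\Phi$. The matrix $G$ is a scalar $1+o(1)$ on each of the three spaces. Therefore

$$E_1-E_B=(4J+2J')(1+o(1)),\qquad E_0-E_B=6J\,(1+o(1)). \tag{24}$$

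It remains to compare $J$ with $J'$. Join each pair of adjacent circles by a path of action less than $D+\delta$. These paths and the six circles form a compact connected set, which has a connected smooth neighbourhood $\Omega$ on which $d\le D/2+\delta$.

A normalized singlet eigenfunction $\psi$ of energy $E_0$ is orthogonal to $\Phi$, and both functions concentrate in $\Omega$. So the minimum in (5) tends to $1$. From (5), (24) and (8) we get

$$e^{-(D+2\delta+o(1))/h}\le J\le Ce^{-(D-\delta)/h},\qquad |J'|\le Ce^{-(D'-\delta)/h}.$$

By (23) we may take $3\delta<D'-D$, and then $J'/J\to0$. Since $\delta$ can be arbitrarily small, (24) gives

$$\frac{E_0-E_B}{E_1-E_B}\to\frac32,\qquad \sqrt\lambda\,\ln(E_0-E_1)\to-D . \tag{25}$$

By (6), $E_2-E_B\ge e^{-o(1)/h}$, which is much larger than $E_0-E_B$. Hence

$$E_B<E_1<E_0<E_2 . \tag{26}$$

**Five, six and seven particles.** Minimizing over dilations shows that the classical minima are the equal-mass central configurations with the least value of $|R|\sum_{i<j}r_{ij}^{-1}$. Moczurad and Zgliczyński [16] proved, with computer assistance, the complete list of these central configurations for $N=5,6,7$. In that list the least value belongs to the regular pentagon, the centred pentagon and the centred hexagon, respectively. Section II therefore applies. Only this paragraph and the last assertion of the theorem below rely on [16].

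For $N=5$, formula (7) gives the multiplicities $1,0,1$ for $S=\frac12,\frac32,\frac52$. For $N=6$ the generator of $\mathcal C$ is even, so $S=3$ occurs in the range of $\Pi$. For $N=7$ the generator is a 6-cycle. It is odd, so $S=\frac72$ does not occur. It has the eigenvalue $-1$ in $[6,1]$, so $[2,1^5]=[6,1]\otimes[1^7]$, which is $S=\frac52$, does occur. In all three cases the range of $\Pi$ contains a fermionic symmetry type, and therefore contains the spatial part of the fermionic ground state.

We collect these conclusions.

**Theorem.** *There are $\lambda_0>0$ and $\varepsilon_0>0$ such that, for every Hamiltonian (1) with $\lambda<\lambda_0$ and $\varepsilon<\varepsilon_0$,*

$$\begin{aligned}
N=2:&\quad E_B=E_0<E_1,\\
N=3:&\quad E_B<E_{3/2}<E_{1/2},\\
N=4:&\quad E_B<E_1<E_0<E_2 .
\end{aligned}$$

*In each case the fermionic ground state is a single spin multiplet. For $N=4$ the limits (25) hold as $\lambda,\varepsilon\to0$, with $0.43<D<0.84$. In the same range of parameters, the ground-state spin is not $\frac32$ for $N=5$ and not $\frac72$ for $N=7$, and if $Y$ is rotation invariant the ground state has $L=0$ for all $2\le N\le7$.*

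The proof does not give numerical values of $\lambda_0$ and $\varepsilon_0$, and it does not single out the spin for $N=5,6,7$.

Among the clusters of [3], only the one with three particles has parallel spins in a sufficiently broad well. Four particles have $S=1$, the value given by Hund's rule in a narrow well, because the exchange of neighbours has a smaller action than the passage to the mirror image. A spin-independent deformation acts equally on all six circles, so it does not have to be small compared with the singlet–triplet gap. The deformation needed to destroy the triplet stays bounded away from zero while that gap vanishes exponentially.
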